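\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Deep holes in sublogarithmic dimension]{Deep Holes of Projective Reed-Solomon Codes of Sublogarithmic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Wan constructed deep holes of projective Reed-Solomon (PRS) codes from irreducible quadratic polynomials, and showed for odd $q$ that there are no others in redundancy three. Over large fields, a classification is now available for dimensions $k$ down to a constant multiple of $\log q$. In this paper, the logarithmic threshold is passed for fields with a suitable subfield. If $\F_q$ has large degree $m$ over a subfield which is not too small, all deep holes are determined explicitly starting from $k=(8+\eps)\log q/\log m$. In particular, for each prime $p$ and almost all powers $q$ of $p$, the classification extends down to $k=(8+\eps)\log q/\log\log q$.
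\end{abstract}
\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$ and let $\PP^1=\F_q\cup\{\infty\}$. By a \emph{word} we mean a function $u:\PP^1\to\F_q$. The \emph{error distance} $d(u,C)$ from $u$ to a linear code $C$ is the least number of positions in which $u$ differs from a codeword. Its maximum over all words is the \emph{covering radius} $\rho(C)$, and the words attaining the maximum are the \emph{deep holes} of $C$. All logarithms are natural.

\begin{definition}
The projective Reed-Solomon code $PRS(q+1,k)$ consists of the words $x\mapsto f(x)$ with $f\in\F_q[X]$ and $\deg f<k$, where $f(\infty)$ stands for the coefficient of $X^{k-1}$ in $f$.
\end{definition}

For $q>19683$ and $3\le k\le q-3$, this code has covering radius $q-k$. Chen and Huang~\cite{CH} obtained this from their solution of the Cheng-Murray deep hole problem for affine Reed-Solomon codes over such fields; see also Fang~\cite{Fang}. The deep holes of the projective code are harder to find. Three families are known in general dimension.

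\begin{definition}\label{def:standard}
A word is \emph{standard} if it lies in a coset $v+PRS(q+1,k)$, where $v$ has one of the following forms.
\begin{enumerate}
\item $v(x)=(\alpha+\beta x)/b(x)$ on $\F_q$ and $v(\infty)=0$, where $b$ is a monic irreducible quadratic polynomial and $(\alpha,\beta)\ne(0,0)$.
\item $v(x)=\alpha x^k$ on $\F_q$, where $\alpha\ne0$, and $v(\infty)$ is arbitrary.
\item $v(x)=\alpha/(x-\delta)$ on $\F_q\setminus\{\delta\}$ and $v(\infty)=0$, where $\alpha\neq 0$, $\delta\in\F_q$, and $v(\delta)$ is arbitrary.
\end{enumerate}
\end{definition}

The second family is from~\cite{ZW16}. The first is the main construction of Zhang and Wan~\cite{ZW17}, who used a count of Kaipa~\cite{Kaipa} to show that it contains every deep hole when $k=q-2$ and $q$ is odd. Zhang, Wan and Kaipa~\cite{ZWK} added the third family. They showed that the standard words form $(q-1)q(q+1)^2/2$ cosets for $2\le k\le q-3$, and that they are all the deep holes when $k=q-3$.

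\begin{prob}\label{prob}
For which $q$ and $k$ is every deep hole of $PRS(q+1,k)$ standard?
\end{prob}

The closest earlier work is that of Fan~\cite{Fan}. He classified the deep holes for $q\ge10^9$ and $9\log q\le k\le q-7$, with $9$ replaced by $15/2$ when $q\ge 6\cdot10^{11}$.

There is a simple reason to expect a difficulty near $k=\log q$. To show that a word is not a deep hole, one needs $k+2$ positions on which it agrees with a codeword. For a random word, a given set of positions works with probability $q^{-2}$. A set of $O(k)$ positions has only $2^{O(k)}$ subsets, so it usually contains no solution when $k=o(\log q)$. Our main theorem reaches this range by working with about $km$ positions inside a subfield over which $\F_q$ has degree $m$.

\begin{thm}[Complete deep holes in sublogarithmic dimension]\label{main}
For every $0<\eps\le1$ there is a constant $c=c(\eps)$ with the following property. Let $q=r^m$, where $r$ is a prime power and $m\ge c$. Suppose that
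\[
(8+\eps)\frac{\log q}{\log m}\le k\le r^{1/c}.
\]
Then $PRS(q+1,k)$ has covering radius $q-k$, and its deep holes are exactly the standard words.
\end{thm}

Nothing is assumed about the characteristic or about the degree of the word. As soon as $r\ge(9\log q)^c$, the range in the theorem extends up to that of~\cite{Fan}. This covers most exponents in every characteristic.

\begin{cor}\label{cor}
Let $q=p^M$. The conclusion of Theorem~\ref{main} holds in the following cases.
\begin{enumerate}
\item The prime $p$ and $0<\eps\le1$ are fixed, $M$ lies outside a set of natural density zero, and
\[
(8+\eps)\frac{\log q}{\log\log q}\le k\le 9\log q.
\]
\item The prime $p$ is arbitrary, the quotient $M'$ of $M$ by its largest prime factor exceeds an absolute constant, and
\[
\frac{36\log q}{\log M'}\le k\le 9\log q.
\]
\end{enumerate}
\end{cor}

Together with~\cite{Fan}, this determines the deep holes from these lower bounds up to $k=q-7$. It does not settle Problem~\ref{prob}: we obtain nothing for prime fields or for bounded $k\ge4$.

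The idea of the proof is to shorten a deep hole at $n$ points of $\F_q$, which can be done in roughly $q^n$ ways, and to restrict the resulting words to $\F_r$. Each of them has a trace which is detected by an additive character sum. A value of the trace lies in $\F_r$ rather than $\F_q$, so the pigeonhole principle lets us fix the traces at a constant multiple of $mn$ points. This forces many of the traces to agree on a large set. Cramer's rule then shows that the deep hole is close to a rational function of small degree, and such words can be treated by character sums.

Several ingredients have earlier sources. Chen and Huang~\cite{CH} also argue by counting many contractions of one word. The control of a large set by a small sample is in the spirit of Kleitman and Winston~\cite{KW}. The use of traces in place of whole symbols is familiar from the repair of Reed-Solomon codes~\cite{GW}. We use Weil's bound in the manner of Cheng and Wan~\cite{CW}, and the zero-pattern bound of R\'onyai, Babai and Ganapathy~\cite{RBG}.

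Section~\ref{sec:rational} treats words which are close to rational functions. Section~\ref{sec:traces} contains two lemmas on traces. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec:main}. In Section~\ref{sec:three} we show by examples that some lower bound on $k$ is necessary.

\section{Deep Holes Close to Rational Functions}\label{sec:rational}

The goal of this section is to reduce the classification to finding one rational function of small degree which agrees with the word at $q^{3/4}$ points.

\subsection{Fractions and shortening}
Call a word \emph{far} if no codeword agrees with it at $k+2$ points of $\PP^1$. This means that its error distance is at least $q-k$.

A \emph{fraction} is a quotient $R=g/b$ of coprime binary forms over $\F_q$ with $\deg g=\deg b+k-1$; we also allow $0/1$. Its \emph{order} is $\deg b$, and its \emph{poles} are the zeros of $b$ on the projective line over $\overline{\F}_q$. Away from the poles, it has the value $R(x,1)$ at $x\in\F_q$ and the value $R(1,0)$ at $\infty$. A fraction never agrees with a word at a pole. The codewords are the fractions of order zero.

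Setting the second variable equal to $1$ identifies fractions with elements of $\F_q(X)$. If $R=g(X)/b(X)$ in lowest terms, then its order is $\max(\deg b,\deg g-k+1)$, and $\infty$ is not a pole precisely when $\deg g<\deg b+k$. The \emph{degree} of $R$ is, as usual, $\max(\deg g,\deg b)$. Thus the order is at most the degree.

Division with remainder shows that a word is standard if and only if it is a fraction of order two with no pole in $\PP^1$, or it agrees with a fraction of order one away from the pole. If $g/b$ is this fraction and $f$ is a codeword, then $g-bf$ is a non-zero form of degree $k+1$ or $k$, respectively. So standard words are far.

A word extends uniquely to a homogeneous function of degree $k-1$ on $\F_q^2\setminus\{0\}$. Hence $GL_2(\F_q)$ acts by substitution on words and on fractions. The action preserves orders and numbers of agreements, so it preserves far words and standard words. We refer to it as a \emph{change of coordinates}.

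For $A\subset\F_q$, put $P_A(X)=\prod_{a\in A}(X-a)$. Given a word $u$, let $f_A$ be the polynomial of degree less than $|A|$ which agrees with $u$ on $A$, with $f_\emptyset=0$. The \emph{shortened word} is
\[
u_A(x)=\frac{u(x)-f_A(x)}{P_A(x)},\qquad x\in\F_q\setminus A.
\]

\noindent\textbf{Fact 1.} Let $|A|<k$. If a polynomial $h$ of degree less than $k-|A|$ agrees with $u_A$ on $B\subset\F_q\setminus A$, then the codeword $f_A+P_Ah$ agrees with $u$ on $A\cup B$.

\subsection{Agreements with a rational function}

\begin{lem}\label{lem:agree}
Let $q$ be sufficiently large and let $60\le\kappa\le q^{1/20}$ be an integer. Let $g,b\in\F_q[X]$ be coprime, with $\deg b=a\ge1$ and $\deg g<a+\kappa$. Let $G\subset\F_q$ contain no root of $b$.
\begin{enumerate}
\item If $a\le12$ and $|G|\ge q-12$, then some polynomial of degree less than $\kappa$ agrees with $g/b$ at $\kappa+a-1$ points of $G$.
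\item If $13\le a\le\kappa/4$ and $|G|\ge q^{3/4}-1$, then some polynomial of degree less than $\kappa$ agrees with $g/b$ at $\kappa+2$ points of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases it is enough to find a set $T\subset G$ of the stated size and a polynomial $h$ with
\[
hP_T\equiv g\pmod b,\qquad \deg(hP_T)<a+\kappa.
\]
Indeed, $(g-hP_T)/b$ is then the required polynomial. Put $V=\F_q[X]/(b)$.

(1) We take $h=1$. Fix $T_0\subset G$ with $|T_0|=\kappa+a-31$ and put $G'=G\setminus T_0$, so that $|\F_q\setminus G'|\le\sqrt q$. Let $\chi$ be a non-trivial character of $V^*$, extended by zero to $V$. Weil's bound (see~\cite{Wan}) states that
\[
\Big|\sum_{x\in\F_q}\chi(X-x)\Big|\le(a-1)\sqrt q.
\]
So the corresponding sum over $G'$ has absolute value at most $12\sqrt q$. For $d\in\{28,30\}$, orthogonality shows that each element of $V^*$ equals $\prod_{i=1}^d(X-x_i)$ for
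\[
\frac{|G'|^d+O(q^{12+d/2})}{|V^*|}=(1+o(1))\frac{q^d}{|V^*|}
\]
tuples $(x_1,\dots,x_d)$ of points of $G'$. By the case $d=28$, only $O(q^{29}/|V^*|)$ of the representations with $d=30$ have a repeated point. Hence $g/P_{T_0}=P_S$ in $V$ for some $30$-subset $S$ of $G'$. Take $T=T_0\cup S$.

(2) For $h\in V$, let $\tau(h)$ be the coefficient of $X^{a-1}$ in the representative of $h$ of degree less than $a$. The form $\tau(h_1h_2)$ on $V$ is non-degenerate, and the representative of $h$ has degree at most $a-3$ if and only if $\tau(h)=\tau(Xh)=0$.

Choose disjoint subsets $T_0,G_1,G_2$ of $G$ with $|T_0|=\kappa+2-2a$ and $|G_i|\ge q^{3/4}/4$. Let $S_i$ be independent uniformly random $a$-subsets of $G_i$. Put $T=T_0\cup S_1\cup S_2$ and $h=g/P_T\in V$. Distinct monic polynomials of degree $a$ are distinct modulo $b$. So $1/P_{S_i}$ is uniform on a subset of $V$ of size
\[
\binom{|G_i|}{a}\ge\Big(\frac{q^{3/4}}{4a}\Big)^a\ge q^{7a/10}.
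\]
Let $\phi$ be a non-trivial additive character of $\F_q$, and let $\ell\ne0$ be a polynomial of degree at most one. Consider the matrix
\[
J=\big(\phi(\tau(\ell g h_1h_2/P_{T_0}))\big)_{h_1,h_2\in V}.
\]
The $(h_1,h_1')$ entry of $JJ^*$ is $q^a$ if $\ell\cdot(h_1-h_1')=0$ in $V$, and is zero otherwise. Multiplication by $\ell$ has at most $q$ elements in its kernel, so $J$ has operator norm at most $q^{(a+1)/2}$. Therefore
\[
|\E\,\phi(\tau(\ell h))|\le q^{(a+1)/2-7a/10}<q^{-2}.
\]
Averaging over all $q^2$ polynomials $\ell$ of degree at most one, including zero, we find that $\tau(h)=\tau(Xh)=0$ with positive probability. In that event $\deg(hP_T)\le a+\kappa-1$.
\end{proof}

\begin{prop}\label{prop:close}
Let $q$ be sufficiently large and let $80\le k\le q^{1/20}$. Suppose that a far word $u$ agrees with a fraction of order at most $k/5$ at $q^{3/4}$ or more points. Then $u$ is standard and has error distance exactly $q-k$.
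\end{prop}

\begin{proof}
Change coordinates so that $\infty$ is a point of agreement. The fraction is then $g/b$ in lowest terms, with $a=\deg b\le k/5$ and $\deg g<a+k$. Let $G$ be the set of points of agreement in $\F_q$, and let $B=\F_q\setminus G$. For $A\subset B$ with $|A|\le13$ we have
\begin{equation}\label{eq:short}
u_A=\frac{g-bf_A}{bP_A}\qquad\text{on }G.
\end{equation}
This quotient is in lowest terms. Indeed, the numerator does not vanish at a root of $b$, and at any other point $x\in A$ it equals $g(x)-b(x)u(x)\ne0$. The denominator has degree $a+|A|$, and the numerator has degree less than $(a+|A|)+(k-|A|)$.

Suppose that $a+|B|\ge13$. Take $|A|=\max(0,13-a)$ and apply Lemma~\ref{lem:agree}(2) to~\eqref{eq:short} with $\kappa=k-|A|$. By Fact~1, a codeword agrees with $u$ at $k+2$ points, a contradiction.

So $a+|B|\le12$. Also $a\ge1$, because $u$ is far. Take $A=B$. By Lemma~\ref{lem:agree}(1) and Fact~1, a codeword agrees with $u$ at $k+a+|B|-1$ points. Hence $a+|B|\le2$. Since $B$ contains all roots of $b$ in $\F_q$, either $a=2$, $B$ is empty and $b$ is irreducible, or $a=1$ and $B$ consists of the root of $b$. In both cases $u$ is standard, and we have found a codeword with $k+1$ agreements.
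\end{proof}

\section{Traces of Shortened Words}\label{sec:traces}

In this section $q=r^m$ with $m\ge2$, and $K=\F_r$. Write $\Tr$ for the trace from $\F_q$ to $K$, and fix a non-trivial additive character $\psi$ of $K$.

\subsection{A character sum which forces agreements}
For a function $z$ on a set $B\subset\F_q$, define the divided difference
\[
z[B]=\sum_{x\in B}\frac{z(x)}{P_B'(x)}.
\]
By Lagrange's formula, this is the coefficient of $X^{|B|-1}$ in the interpolating polynomial $h$ of $z$ on $B$. If it vanishes, then $Xh$ interpolates $Xz$. This proves the following.

\medskip
\noindent\textbf{Fact 2.} If $z[B]=(Xz)[B]=0$, then $z$ agrees on $B$ with a polynomial of degree less than $|B|-2$.
\medskip

Fix a set $T\subset K$ of size $t\le r/2$ and integers $1\le s\le t$ and $1\le j\le r/2$. For $z:K\to K$, put
\begin{equation}\label{eq:Psi}
\Psi(z)=\E_{S,W}\,\psi\big(z[S\cup W]\big),
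\end{equation}
where $S$ is a uniformly random $s$-subset of $T$ and $W$ is an independent uniformly random $j$-subset of $K\setminus T$. Let $N(z,z')$ denote the number of points of $K$ at which $z$ and $z'$ agree.

\begin{lem}\label{lem:CS}
Suppose that $\binom ts\ge r^j$. Let $z:K\to K$ be a random function whose restriction to $T$ is not random, and let $z'$ be an independent copy of $z$. Then
\[
|\E\,\Psi(z)|^2\le\Big(\frac{6s}{r}\Big)^j\,\E\big(N(z,z')^j\big).
\]
\end{lem}

\begin{proof}
For $y\in K^W$, let $\Phi(W,y)$ be the value of $\E_S\,\psi(z[S\cup W])$ when $z$ has its given values on $T$ and the values $y$ on $W$. Let $\mu(W,y)$ be the probability that $z|_W=y$. Then
\begin{equation}\label{eq:pair}
\E\,\Psi(z)=\E_W\sum_{y\in K^W}\mu(W,y)\Phi(W,y).
\end{equation}
The probability that $W$ lies in a given set of $d$ points is at most $(2d/r)^j$. Hence
\[
\E_W\sum_y\mu(W,y)^2=\Pr(z|_W=z'|_W)\le(2/r)^j\,\E\big(N(z,z')^j\big).
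\]
The part of $z[S\cup W]$ which depends on $y$ is $\sum_{x\in W}y(x)/(P_S(x)P_W'(x))$. By orthogonality,
\[
\sum_y|\Phi(W,y)|^2\le r^j\Pr_{S,S'}\big(P_S=P_{S'}\text{ on }W\big),
\]
where $S'$ is an independent copy of $S$. If $S\ne S'$, then $P_S-P_{S'}$ has fewer than $s$ roots. Thus
\[
\E_W\sum_y|\Phi(W,y)|^2\le r^j\bigg(\binom ts^{-1}+\Big(\frac{2s}r\Big)^j\bigg)\le1+(2s)^j\le(3s)^j.
\]
Apply the Cauchy-Schwarz inequality to~\eqref{eq:pair}.
\end{proof}

\subsection{Recovering a rational function from equal traces}
For $H\in\F_q(X)$, let $H^{(i)}$ be obtained by raising all coefficients to the power $r^i$. If $x\in K$ and $H$ is defined at $x$, then $H^{(i)}(x)=H(x)^{r^i}$. Call $\Omega\subset\F_q$ \emph{separated} if the $m|\Omega|$ elements $a^{r^i}$, with $a\in\Omega$ and $0\le i<m$, are distinct. A separated set is disjoint from $K$.

\begin{lem}\label{lem:cramer}
Let $u$ be a word, let $\ell\in\F_q[X]$ be non-zero of degree at most one, and let $\cA$ be a family of $n$-subsets of a separated set $\Omega$. Put $D=2m^2n+1$. Suppose that a set $Y\subset K$ and the union $U$ of the members of $\cA$ both have more than $3mD$ elements, and that the function $\Tr(\ell u_A)$ on $Y$ is the same for all $A\in\cA$. Then there is $R\in\F_q(X)$ of degree at most $D$ such that
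\begin{enumerate}
\item $R$ agrees with $u$ at all but at most $D$ points of $Y$;
\item for all $A,A'\in\cA$, the rational function
\[
H_{A,A'}=\ell\cdot\Big(\frac{R-f_A}{P_A}-\frac{R-f_{A'}}{P_{A'}}\Big)
\]
satisfies $\sum_{i=0}^{m-1}H_{A,A'}^{(i)}=0$;
\item $R$ agrees with $u$ at some point of $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $A_0\in\cA$. We first choose $A_1,\dots,A_m\in\cA$ so that the determinants
\[
\Delta_h=\det\Big(\frac1{P_{A_l}^{(i)}}-\frac1{P_{A_0}^{(i)}}\Big)_{1\le l\le h,\ 0\le i<h}
\]
are non-zero for $h\le m$, starting from $\Delta_0=1$. Multiplying row $l$ by
\[
Q_l=\prod_{i=0}^{m-1}(P_{A_0}P_{A_l})^{(i)}
\]
turns its entries into polynomials of degree at most $2mn$. So a non-zero $\Delta_h$ has at most $2m^2n$ zeros in $\F_q$.

Suppose that $A_1,\dots,A_h$ have been chosen, with $h<m$. Since $|U|>mn+2m^2n$, there is $a\in U\setminus(A_0\cup\dots\cup A_h)$ with $\Delta_h(a^{r^h})\ne0$. Choose $A_{h+1}\in\cA$ containing $a$. Because $\Omega$ is separated, the only entry of the next matrix with a pole at $a^{r^h}$ is the one with $l=h+1$ and $i=h$. Its cofactor is $\Delta_h$. So $\Delta_{h+1}$ has a pole at this point and is non-zero.

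For $x\in Y$ and $1\le l\le m$, the equality of traces reads
\[
\sum_{i=0}^{m-1}\Big(\frac1{P_{A_l}^{(i)}(x)}-\frac1{P_{A_0}^{(i)}(x)}\Big)\big(\ell(x)u(x)\big)^{r^i}
=\sum_{i=0}^{m-1}\Big(\frac{\ell f_{A_l}}{P_{A_l}}-\frac{\ell f_{A_0}}{P_{A_0}}\Big)^{(i)}(x).
\]
After multiplication by $Q_l(x)$, this is a linear system in the $m$ quantities $(\ell(x)u(x))^{r^i}$. Its coefficients and right-hand sides are polynomials in $x$ of degree at most $2mn$, and its determinant $\Delta=Q_1\cdots Q_m\Delta_m$ is a non-zero polynomial. Cramer's rule gives
\[
\Delta(x)\ell(x)u(x)=\Delta^*(x)\qquad(x\in Y),
\]
where $\Delta$ and $\Delta^*$ are polynomials of degree at most $2m^2n$. So $R=\Delta^*/(\ell\Delta)$ has degree at most $D$ and satisfies (1).

The function $H_{A,A'}$ has degree at most $D+2n\le2D$. Hence the sum in (2) has degree at most $2mD$. At each point $x\in Y$ where $R$ agrees with $u$, its value is $\Tr(\ell(x)u_A(x))-\Tr(\ell(x)u_{A'}(x))=0$. There are more than $2mD$ such points, which proves (2).

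Finally, as $|U|>n+1+mD$, there is $a\in U\setminus A_0$ which is neither a root of $\ell$ nor a pole of any $R^{(i)}$. Choose $A\in\cA$ containing $a$. Since $\Omega$ is separated, $H_{A,A_0}^{(i)}$ has no pole at $a$ for $0<i<m$. By (2), neither has $H_{A,A_0}$. This forces $R(a)=f_A(a)=u(a)$.
\end{proof}

\section{Complete Deep Holes of $PRS(q+1,k)$ in Small Dimension}\label{sec:main}

We now combine the preceding results. Two counting facts are needed.

\medskip
\noindent\textbf{Fact 3.} Consider a family of subsets of an $N$-set, each of size at least $L>0$, any two of which share at most $d$ points. If $L^2\ge5dN$, the family has at most $2N/L$ members.

\begin{proof}
Otherwise take $h=\lceil2N/L\rceil\le3N/L$ of the members. Their union has at least $hL-h^2d/2>N$ points.
\end{proof}

\noindent\textbf{Fact 4} (\cite{RBG})\textbf{.} Let $Q_1,\dots,Q_L$ be polynomials of degree at most $d$ in $N$ variables over a field $F$. As $\xi$ runs over $F^N$, the set $\{i:Q_i(\xi)=0\}$ takes at most $\binom{Ld+N}{N}$ values.

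\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be a far word. We shall find a fraction of order at most $k/5$ which agrees with $u$ at $q^{3/4}$ or more points. By Proposition~\ref{prop:close}, every far word is then standard and has error distance $q-k$. Since standard words are far, the theorem follows.

Throughout, $c$ is sufficiently large in terms of $\eps$. The hypotheses give $k\ge 8m\log r/\log m$ and $\log r\ge c\log k$. Hence $k\geq3$ and $k/\log k\ge8cm/\log m$, so $k\ge m$. It follows that
\begin{equation}\label{eq:sizes}
c\le m\le\frac{k}{8c},\qquad \log q\le k^2,\qquad k^c\le r\le q^{1/c}.
\end{equation}
In particular, Proposition~\ref{prop:close} applies to these $q$ and $k$, and we may assume that any fixed power of $k$ is smaller than any fixed positive power of $r$. Put $\eta=\eps/100$ and
\begin{gather*}
n=\lceil\eta k\rceil,\qquad j=\lceil(8+\eps/4)m\rceil,\qquad s=k+2-n-j,\qquad t=\lfloor\eta mn/4\rfloor,\\
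D=2m^2n+1,\qquad N_0=r^{1/2+\eta},\qquad \nu=r^{\eta/2}.
\end{gather*}
By~\eqref{eq:sizes}, we have $D\le k^3$, $j\le9m\le\eta k$ and $(1-2\eta)k\le s\le k$. Also $t,j\le r/2$ and $t/s\ge\eta^2m/5\ge m^{1-\eta}$. The lower bound on $k$ now gives
\begin{equation}\label{eq:binom}
\binom ts\ge m^{(1-3\eta)k}\ge q^{(1-3\eta)(8+\eps)}\ge q^{8+\eps/2}\ge r^j.
\end{equation}

\medskip
\noindent\emph{Step 1. Choice of coordinates and of the shortening points.}
Let $\cL$ be the set of fractions of order at most $D$ which agree with $u$ at $q^{3/4}$ or more points of $\PP^1$. Two distinct fractions of order at most $D$ agree at fewer than $2D+k\le3k^3$ points. So $|\cL|\le3q^{1/4}$ by Fact~3. The members of $\cL$ have fewer than $q$ poles in all, and we change coordinates so that $\infty$ is not one of them.

A translation moves each pole $\omega$ to $\omega+\gamma$, where $\gamma\in\F_q$. Given poles $\omega,\omega'$ of one member of $\cL$, possibly equal, and $0<i<m$, the equation
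\[
(\omega+\gamma)^{r^i}=\omega'+\gamma
\]
has at most $r^{\gcd(i,m)}\le\sqrt q$ solutions $\gamma\in\F_q$. Since $3q^{1/4}D^2m\sqrt q<q$, some translation avoids all these equations. So we may assume that the denominator $b$ of every member of $\cL$ satisfies
\begin{equation}\label{eq:coprime}
\gcd(b,b^{(i)})=1\qquad(0<i<m).
\end{equation}

The coordinates are now fixed. Let $\cM$ be the set of rational functions of degree at most $D$ which agree with $u$ at $N_0/100$ or more points of $K$. By Fact~3, $|\cM|\le r$. Discard from $\F_q$
\begin{itemize}
\item the elements of degree less than $m$ over $K$;
\item the roots of $b^{(i)}$, for $0\le i<m$ and $b$ the denominator of a member of $\cL$;
\item the points at which $u$ agrees with a member of $\cM\setminus\cL$.
\end{itemize}
At most $m\sqrt q+3mDq^{1/4}+rq^{3/4}\le q/2$ points are discarded. Among the remaining points, keep one from each conjugacy class over $K$ that they meet. This gives a separated set $\Omega$ with $|\Omega|\ge q/(2m)$. Thus
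\begin{equation}\label{eq:family}
\binom{|\Omega|}{n}\ge\Big(\frac q{2mn}\Big)^n\ge q^{(1-\eta/4)n}.
\end{equation}

\medskip
\noindent\emph{Step 2. Many traces are close to one function.}
Fix a $t$-subset $T$ of $K$ and define $\Psi$ by~\eqref{eq:Psi}. Let $A$ be an $n$-subset of $\Omega$, and let $B\subset K$ have $s+j=k+2-n$ elements. Since $u$ is far, Facts~1 and~2 show that $u_A[B]$ and $(Xu_A)[B]$ are not both zero. The weights $1/P_B'(x)$ lie in $K$. So for $\ell=\lambda_0+\lambda_1X\in\F_q[X]$,
\[
\big(\Tr(\ell u_A)\big)[B]=\Tr\big(\lambda_0\,u_A[B]+\lambda_1(Xu_A)[B]\big).
\]
Summing over the $q^2$ choices of $\ell$, we get
\[
\sum_\ell\Psi\big(\Tr(\ell u_A)\big)=0.
\]
The term $\ell=0$ equals $1$. Hence for each $A$ there is $\ell\ne0$ whose term has real part at most $-q^{-2}$.

Sort the sets $A$ according to this $\ell$ and to the restriction of $\Tr(\ell u_A)$ to $T$. There are at most $q^2r^t\le q^{2+\eta n/4}$ classes. By~\eqref{eq:family}, one class $\cA_1$ has
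\[
|\cA_1|\ge q^{(1-\eta/2)n-2}.
\]
Fix its polynomial $\ell$, and write $z_A=\Tr(\ell u_A):K\to K$. For independent uniform $A,A'\in\cA_1$, Lemma~\ref{lem:CS} and~\eqref{eq:binom} give
\[
\Big(\E\big(N(z_A,z_{A'})^j\big)\Big)^{1/j}\ge\frac{r^{1-4m/j}}{6s}\ge\frac{r^{1/2+\eps/66}}{6k}\ge2N_0.
\]
As $N(z_A,z_{A'})\le r$, it follows that
\[
\Pr\big(N(z_A,z_{A'})\ge N_0\big)\ge(N_0/r)^j\ge r^{-j/2}\ge q^{-5}.
\]
Fixing a suitable $A'$, we obtain a function $z_*:K\to K$ and a family $\cA_2\subset\cA_1$ with
\begin{equation}\label{eq:A2}
|\cA_2|\ge q^{(1-\eta/2)n-7},\qquad N(z_A,z_*)\ge N_0\quad\text{for all }A\in\cA_2.
\end{equation}

\medskip
\noindent\emph{Step 3. Many traces agree on a common set.}
We claim that some set $Y_0\subset K$ has the following properties.
\begin{enumerate}
\item[(a)] $|Y_0|\le4r^{(1-\eta)/2}$.
\item[(b)] For at least half of the sets $A\in\cA_2$, the set
\[
Y_A=\{x\in Y_0:z_A(x)=z_*(x)\}
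\]
has at least $\nu/2$ elements.
\item[(c)] Every rational function of degree at most $D$ which agrees with $u$ at $\nu/4$ or more points of $Y_0$ belongs to $\cM$.
\end{enumerate}
Put each point of $K$ into $Y_0$ independently with probability $\nu/N_0$. By Markov's inequality, (a) fails with probability at most $1/4$. For $A\in\cA_2$, the size $|Y_A|$ is binomial with mean at least $\nu$. By Chebyshev's inequality it is less than $\nu/2$ with probability at most $4/\nu$, so (b) fails with probability at most $8/\nu$. For a rational function of degree at most $D$ outside $\cM$, the number of agreements in $Y_0$ is binomial with mean at most $\nu/100$. It reaches $h=\lceil\nu/4\rceil$ with probability at most
\[
\frac{(\nu/100)^h}{h!}\le(e/25)^{\nu/4}\le e^{-\nu/2}.
\]
There are at most $q^{2D+2}\le e^{4k^5}$ such functions. Since $1/4+8/\nu+e^{4k^5-\nu/2}<1$, the claim follows.

Next we count the possible sets $Y_A$. Let $P\in\F_q[X]$ be monic of degree $n$, and let $f\in\F_q[X]$ have degree less than $n$. Writing their $2n$ free coefficients in a basis of $\F_q$ over $K$, we describe $(P,f)$ by $2mn$ variables with values in $K$. For $x\in Y_0$, the values $P^{(i)}(x)$ and $f^{(i)}(x)$ are polynomials of degree at most one in these variables, with coefficients in $\F_q$. Therefore
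\[
Q_x=z_*(x)\prod_{i=0}^{m-1}P^{(i)}(x)-\sum_{i=0}^{m-1}\ell(x)^{r^i}\big(u(x)^{r^i}-f^{(i)}(x)\big)\prod_{i'\ne i}P^{(i')}(x)
\]
is a polynomial of degree at most $m$ in them. It vanishes at $(P_A,f_A)$ if and only if $x\in Y_A$. By Fact~4 and (a), the number of different sets $Y_A$ is at most
\[
\binom{m|Y_0|+2mn}{2mn}\le\Big(e+\frac{e|Y_0|}{2n}\Big)^{2mn}\le r^{(1-\eta)mn}=q^{(1-\eta)n}.
\]
By (b) and~\eqref{eq:A2}, there are a set $Y\subset Y_0$ with $|Y|\ge\nu/2$ and a family $\cA\subset\cA_2$ such that $Y_A=Y$ for all $A\in\cA$ and
\[
|\cA|\ge\tfrac12q^{\eta n/2-7}\ge q^{\eta n/3}.
\]

\medskip
\noindent\emph{Step 4. The rational function.}
The members of $\cA$ have size $n$, so their union has at least $q^{\eta/3}>3mD$ points. Also $|Y|>3mD$. Let $R$ be given by Lemma~\ref{lem:cramer}. By part (1) of that lemma, $R$ agrees with $u$ at $\nu/2-D\ge\nu/4$ or more points of $Y_0$. So $R\in\cM$ by (c). By part (3), $R$ agrees with $u$ at a point of $\Omega$. The construction of $\Omega$ then implies that $R\in\cL$.

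Write $R=g/b$ in lowest terms. Since $\infty$ is not a pole of the fraction $R$, its order is $\deg b$. Take two distinct sets $A,A'\in\cA$. By Lemma~\ref{lem:cramer}(2), the denominator of $H_{A,A'}$ divides
\[
\prod_{i=1}^{m-1}(bP_AP_{A'})^{(i)}.
\]
This product is coprime to $b$, by~\eqref{eq:coprime} and because $\Omega$ contains no root of any $b^{(m-i)}$. So $H_{A,A'}$ has no pole at a root of $b$. On the other hand, $P_AP_{A'}H_{A,A'}$ differs from $\ell(P_{A'}-P_A)g/b$ by a polynomial. Hence
\[
b\mid\ell\cdot(P_{A'}-P_A).
\]
The right-hand side is non-zero and has degree at most $n$. Thus $R$ is a member of $\cL$ of order at most $n\le k/5$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Put $\delta=\eps/40$ and $c=c(\eps/2)$. The sum of the reciprocals of the primes in $[(\log x)^2,x^{\delta/2}]$ tends to infinity with $x$. By the Tur\'an-Kubilius inequality, all but $o(x)$ of the integers $M\in[\sqrt x,x]$ have a prime factor $d$ in this interval. Take $r=p^d$ and $m=M/d\ge M^{1-\delta}$. For large $x$ we have $m\ge c$, $r\ge(9\log q)^c$ and $\log m\ge(1-2\delta)\log\log q$. Since $(8+\eps)(1-2\delta)\ge8+\eps/2$, Theorem~\ref{main} applies with $\eps/2$.

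(2) Let $d$ be the largest prime factor of $M$, and let $m$ be the largest divisor of $M$ not exceeding $\sqrt M$. If $d>\sqrt M$, then $m\ge M'$. Otherwise $m\ge d$, and the maximality of $m$ gives $md>\sqrt M$, so $m>M^{1/4}$. In both cases $m\ge(M')^{1/4}$. Put $c=c(1)$. When $M'$ is large, we have $m\ge c$ and
\[
r=p^{M/m}\ge p^{\sqrt M}\ge(9M\log p)^c
\]
for every prime $p$. Apply Theorem~\ref{main} with $\eps=1$.
\end{proof}

\section{Deep Holes of $PRS(q+1,3)$}\label{sec:three}

The classification cannot extend to all dimensions, even over the fields considered above. The following elementary examples show this; we make no claim of novelty for them. The discriminant argument is of the kind used by Swan~\cite{Swan}.

\begin{prop}
Let $q>4p$ be a power of $2$, or a power of $3$ with odd exponent, and let $k=3$. The word with $u(x)=x^{q/p}$ on $\F_q$ and $u(\infty)=0$ is far and is not standard. So it is a non-standard deep hole whenever the covering radius is $q-3$, in particular for $q>19683$.
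\end{prop}

\begin{proof}
Write $x=y^p$, so that $u(x)=y$. The agreements in $\F_q$ with the codeword $\alpha X^2+\beta X+\gamma$ correspond to the roots of
\[
h(y)=\alpha y^{2p}+\beta y^p+\gamma-y.
\]
There is an agreement at $\infty$ only if $\alpha=0$, and then the total is at most $p+1\le4$. Let $\alpha\ne0$. If $p=2$, then $h$ has at most four roots. If $p=3$ and $h$ has five roots in $\F_q$, then all six roots $y_i$ lie in $\F_q$. Since $h'=-1$,
\[
\prod_{i<i'}(y_i-y_{i'})^2=(-1)^{15}\prod_{i=1}^6\frac{h'(y_i)}{\alpha}=-\alpha^{-6}.
\]
This is impossible, as $-1$ is not a square in $\F_q$. So $u$ is far.

A standard word satisfies $b(x)u(x)=g(x)$ on $\F_q$ for some polynomials $b\ne0$ and $g$ with $\deg b\le2$ and $\deg g\le4$. The polynomial $yb(y^p)-g(y^p)$ would then vanish on $\F_q$ and have degree at most $4p<q$, so it would be zero. Comparing exponents modulo $p$ gives $b=0$, a contradiction.
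\end{proof}

\begin{rem}
\begin{enumerate}
\item The natural complete answer to Problem~\ref{prob} in small dimension would be that, for every sufficiently large $q$ and $4\le k\le9\log q$, all deep holes are standard. We have been unable to prove or disprove this.
\item Our argument needs $\binom ts$ to exceed a fixed power of $q$, while $r^t$ must be smaller than the number $q^n$ of possible shortenings. These two conditions force $k$ to be at least a constant multiple of $\log q/\log\log q$. The argument also depends on the subfield $K$. Whether $k=o(\log q)$ can be reached for prime $q$, or for $q=2^M$ with $M$ prime, remains open.
\end{enumerate}
\end{rem}

\end{document}
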